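\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\env}{\widetilde{\Omega}}
\newcommand{\ten}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A sharp schlichtness theorem]{A sharp schlichtness theorem for
envelopes of holomorphy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a domain with $H^j(\Omega,\Oh)=0$ for
$0<j<n/2$. We prove that its envelope of holomorphy is schlicht as soon
as it is schlicht over $\Omega$. For $n=2$ the condition is empty, and
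this is a theorem of Jupiter. More generally, suppose that the
cohomology vanishes for $0<j<q$ and that the envelope has $m$ sheets
over $\Omega$. If $(m+1)(n-q)\leq n$, then it has $m$ sheets in all.
Examples show that this is optimal for every $n$, $q$ and $m$: when the
inequality fails, the total number of sheets can be anything from $m$
to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The holomorphic functions on a domain $\Omega\subset\C^n$, $n\geq2$, may
all continue beyond it. Their natural common domain is the envelope of
holomorphy $(\env,\pi)$, a Stein Riemann domain over $\C^n$ which
contains a copy of $\Omega$; see \cite{JP}. The projection $\pi$ need not
be injective. By the \emph{number of sheets over} a set $E\subset\C^n$ we
mean $\sup_{z\in E}\#\pi^{-1}(z)$, and we call $\env$ \emph{schlicht over}
$E$ if this is at most one. When no set is named, $E=\C^n$.

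Few general criteria for schlichtness are known. Jupiter \cite{Ju} proved
that the envelope of a domain $\Omega\subset\C^2$ is schlicht if it is
schlicht over $\Omega$. He also gave two examples. One, in $\C^2$, has two
sheets over $\Omega$ and three in all. The other, in $\C^3$, has one sheet
over $\Omega$ and two in all. They suggest that his theorem is confined to
one sheet and two variables, and they raise the following question.

\begin{problem}
For which domains $\Omega\subset\C^n$ does the number of sheets over
$\Omega$ determine the number of sheets of $\env$?
\end{problem}

We give a sharp answer in terms of the vanishing of the groups
$H^j(\Omega)=H^j(\Omega,\Oh)$ in low degrees. For one sheet it is as
follows.

\begin{theorem}\label{theorem:schlicht}
Let $\Omega\subset\C^n$, $n\geq2$, be a domain with $H^j(\Omega)=0$ for
$0<j<n/2$. Then $\env$ is schlicht if and only if it is schlicht over
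$\Omega$.
\end{theorem}

This follows from the case $m=1$, $q=\lceil n/2\rceil$ of our main
theorem. For $1\leq q\leq n-1$ consider the condition
\begin{equation}\label{eq:V}
H^j(\Omega)=0\quad\text{for }0<j<q.
\end{equation}
Every domain satisfies it with $q=1$. Cohomology groups carry their usual
topology, so $H^q(\Omega)$ is Hausdorff exactly when the
$\bar\partial$-exact smooth $(0,q)$-forms make up a closed subspace.

\begin{theorem}\label{theorem:main}
Let $\Omega\subset\C^n$ be a domain satisfying \eqref{eq:V}, and let
$m\geq1$ be an integer. Assume that either
\begin{enumerate}
\item[(a)] $(m+1)(n-q)\leq n$, or
\item[(b)] $H^q(\Omega)$ is Hausdorff and $(m+1)(n-q-1)<n$.
\end{enumerate}
If $\env$ has at most $m$ sheets over $\Omega\cap U$, for some open
neighbourhood $U$ of $\partial\Omega$, then $\env$ has at most $m$ sheets.
\end{theorem}

For instance, Jupiter's conclusion holds in $\C^3$ whenever $H^1(\Omega)$
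is Hausdorff. If $H^1(\Omega)=0$, then in $\C^3$ it also holds with two
sheets in place of one. Neither inequality can be improved, and we can
list all the pairs of sheet numbers that occur.

\begin{theorem}\label{theorem:sharp}
Let $1\leq q\leq n-1$ and $1\leq m\leq M\leq\infty$.
\begin{enumerate}
\item[(a)] There is a domain $\Omega\subset\C^n$ satisfying \eqref{eq:V},
whose envelope has exactly $m$ sheets over $\Omega$ and $M$ sheets in all,
if and only if $m=M$ or $(m+1)(n-q)>n$.
\item[(b)] For $q\leq n-2$, there is such a domain with $H^q(\Omega)$
Hausdorff if and only if $m=M$ or $(m+1)(n-q-1)\geq n$.
\end{enumerate}
The domains can be taken bounded, with a fibre of $\pi$ of cardinality
$M$, and with $C^\infty$ boundary if $M$ is finite.
\end{theorem}

Thus, among all domains in $\C^2$, the only pairs $m\leq M$ excluded are
those with $m=1<M$, and among all domains in $\C^n$, $n\geq3$, none is
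excluded. Our examples with $M=\infty$ do not have smooth boundary, so
they do not bear on the question of Stens{\o}nes about smoothly bounded
domains which is recorded in \cite{Ju,HP}.

The method also gives a theorem with no cohomological hypothesis, in which
$\pi$ is replaced by any holomorphic map (Theorem \ref{theorem:maps}).
For an arbitrary domain in $\C^n$, it shows that schlichtness over $\Omega$
propagates to all points reached by pushing polydiscs of dimension $n-1$.

The closest earlier work is \cite{Ju}, one step of which is due to Chirka
and Stout \cite{CS}. J\"oricke \cite{Jo} later described the envelope of a
domain in a Stein surface, and with it the sheets, by means of analytic
discs. Hammond \cite{Ha} and Teitler \cite{Te} gave topological criteria
for schlichtness when $\pi$ is a covering of its image. Other
constructions of multiply sheeted envelopes are in \cite{FZ,HP}. Laufer
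\cite{La} and Trapani \cite{Tr} related envelopes to the cohomology of the
domain, the latter through the Hausdorff property. Chakrabarti \cite{Ch}
computed the non-Hausdorff cohomology of Hartogs figures.

\section{A Schlichtness Theorem in $\C^n$}\label{section:theorem}

The idea of the proof of Theorem \ref{theorem:main} is this. The
$k$-tuples of distinct points in one fibre of $\pi$ form a closed
submanifold of $\env^k$ of codimension $(k-1)n$. If there are fewer than
$k$ sheets over $\Omega$, it lies in $(\env\setminus\Omega)^k$. We show that
the ranges in which cohomology vanishes add up in a product, and deduce
that $(\env\setminus\Omega)^k$ contains no analytic set of codimension at
most $kq$. This takes the place of the stability of intersections of
curves used in \cite{Ju}.

\begin{definition}[$q$-pairs]\label{definition:pair}
Let $D$ be an open subset of a Stein manifold $P$, which need not be
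connected, and let $q\geq1$. We call $(P,D)$ a \emph{$q$-pair} if the
restriction $\Oh(P)\to\Oh(D)$ is bijective and $H^j(D)=0$ for $0<j<q$. The
$q$-pair is \emph{separated} if, in addition, $H^q(D)$ is Hausdorff.
\end{definition}

\begin{remark}\label{remark:pairs}
We record three facts about this notion.
\begin{enumerate}
\item Condition \eqref{eq:V} says that $(\env,\Omega)$ is a $q$-pair.

\item Cover $D$ by countably many Stein open sets $U_\alpha\subset D$. For a
finite set $I$ of indices put $U_I=\bigcap_{\alpha\in I}U_\alpha$, with
$U_\emptyset=P$. The \emph{complex of the pair} is the augmented \v{C}ech
complex
\[C^j=\prod_{|I|=j}\Oh(U_I),\qquad j\geq0.\]
Its terms are nuclear Fr\'echet spaces. The groups $H^0(C)$ and $H^1(C)$
are the kernel and cokernel of $\Oh(P)\to\Oh(D)$, and by Leray's theorem
$H^{j+1}(C)=H^j(D)$ topologically for $j\geq1$. So $(P,D)$ is a $q$-pair
exactly when $H^j(C)=0$ for $j\leq q$, and it is then separated exactly
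when $H^{q+1}(C)$ is Hausdorff.

\item (Excision.) Let $A\subset P$ be closed and let $P'\subset P$ be a
Stein open neighbourhood of $A$. Then $(P,P\setminus A)$ is a $q$-pair, or
a separated $q$-pair, if and only if $(P',P'\setminus A)$ is. Indeed, the
Mayer--Vietoris sequence of $P=P'\cup(P\setminus A)$ shows that the two
restriction maps on functions have isomorphic kernels and cokernels. It
also shows that $H^j(P\setminus A)\to H^j(P'\setminus A)$ is bijective for
$j\geq1$. This bijection is induced by a continuous map of Fr\'echet
complexes, so it is a homeomorphism by the open mapping theorem.
\end{enumerate}
\end{remark}

We use these standard properties of the completed tensor product of
nuclear Fr\'echet spaces \cite{Gr}. The functor $F\ten\,\cdot\,$ preserves
short exact sequences, continuous injections and countable products, and
$\Oh(U)\ten\Oh(V)=\Oh(U\times V)$. In particular it preserves kernels and
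closed images. Hence, for a complex $E$ of such spaces,
\begin{equation}\label{eq:tensor}
H^j(F\ten E)=F\ten H^j(E)\quad\text{whenever $H^j(E)$ is Hausdorff.}
\end{equation}

The proof rests on two lemmas. The first replaces the K\"unneth formula,
which is not available because the higher cohomology may fail to be
Hausdorff.

\begin{lemma}\label{lemma:tensor}
Let $C$ and $E$ be complexes of nuclear Fr\'echet spaces in nonnegative
degrees, and let $a\geq1$, $b\geq0$. Assume that $H^j(C)=0$ for $j<a$, that
$H^a(C)$ is Hausdorff, and that $H^j(E)=0$ for $j\leq b$. Then
$H^j(C\ten E)=0$ for $j\leq a+b$.
\end{lemma}

\begin{lemma}\label{lemma:product}
Let $(P_i,D_i)$ be a $q_i$-pair, $1\leq i\leq k$. Let $Z$ be a closed
analytic subset of $P=\prod P_i$ which is contained in
$\prod(P_i\setminus D_i)$. Then at each of its points $Z$ has codimension
greater than $\sum q_i$. If all the pairs are separated, the codimension
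is at least $\sum(q_i+1)$.
\end{lemma}

Granting the lemmas, we prove the main theorem.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $\iota:\Omega\to\env$ be the natural embedding. Let $Z_k\subset\env^k$
be the set of $k$-tuples of distinct points with the same projection.
Since $\pi$ is locally biholomorphic, the set
$\{\pi(x_1)=\dots=\pi(x_k)\}$ is a closed submanifold of dimension $n$, in
which each condition $x_i=x_j$ defines an open and closed subset. Thus
every connected component of $Z_k$ is a closed submanifold of $\env^k$ of
codimension $(k-1)n$, on which $\pi(x_1)$ gives local coordinates.

Let $1\leq k\leq m+1$. In case (a) we have $(k-1)n\leq kq$, and in case (b)
we have $(k-1)n<k(q+1)$. Lemma \ref{lemma:product}, applied to $k$ copies
of $(\env,\Omega)$, shows that
\begin{equation}\label{eq:entry}
\text{every component of $Z_k$ contains a tuple with an entry in
$\iota(\Omega)$.}
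\end{equation}
If $U\supset\Omega$, the case $k=m+1$ already proves the theorem.

In general, suppose that $Z_{m+1}$ has a component $Z$, and let
$G\subset\C^n$ be its projection. The connected set $G$ meets $\Omega$ by
\eqref{eq:entry}, and misses $\Omega\cap U$ by hypothesis. The set
$K=\Omega\setminus U$ is closed in $\C^n$. So $G\cap\Omega=G\cap K$ is open
and closed in $G$, and $G\subset K$. After permuting the entries, we have
$x_{m+1}=\iota(\pi(x_1))$ at one point of $Z$, and therefore on all of $Z$
by uniqueness of liftings.

Deleting the last entry maps $Z$ onto a connected open subset $Z'$ of
$Z_m$. This subset is also closed: if $x\in Z_m$ is a limit of points of
$Z'$, then $\pi(x_1)\in K$, and $(x,\iota(\pi(x_1)))$ is a limit of points
of $Z$. Hence $Z'$ is a component of $Z_m$. No tuple of $Z'$ has an entry in
$\iota(\Omega)$, because such an entry would equal the deleted one. This
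contradicts \eqref{eq:entry} for $k=m$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lemma:tensor}]
The image $B$ of $C^{a-1}$ in $C^a$ is closed. Thus
\[C':\quad 0\to C^0\to\dots\to C^{a-1}\to B\to0\]
is an exact complex of nuclear Fr\'echet spaces, and $C''=C/C'$ is a
complex of such spaces which vanishes in degrees below $a$. We have an
exact sequence
\[0\to C'\ten E\to C\ten E\to C''\ten E\to0.\]
By \eqref{eq:tensor} every row $C'\ten E^s$ is exact, so the first total
complex is exact. The column $(C'')^r\ten E$ is zero for $r<a$, and by
\eqref{eq:tensor} it is always exact in degrees at most $b$. So the third
total complex is exact in degrees at most $a+b$, and hence so is the
second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:product}]
Put $c=\sum q_i$ in general, and $c=\sum(q_i+1)-1$ in the separated case.
We must show that the codimension exceeds $c$. Let $C_i$ be the complex of
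$(P_i,D_i)$, formed with a cover $\{U^i_\alpha\}$. For a coherent sheaf
$\mathcal F$ on $P$ put
\[T^j(\mathcal F)=\prod_{|I_1|+\dots+|I_k|=j}
\mathcal F(U^1_{I_1}\times\dots\times U^k_{I_k}),\]
with the total \v{C}ech differential. This complex has three properties.
\begin{enumerate}
\item Each $T^j$ is an exact functor, by Cartan's Theorem B.
\item If $\mathcal F$ is supported in $Z$, then
$T^0(\mathcal F)=\mathcal F(P)$ and $T^j(\mathcal F)=0$ for $j>0$. Indeed,
a product in which some $I_i$ is nonempty does not meet $Z$.
\item The complex $T(\Oh)=C_1\ten\cdots\ten C_k$ is exact in degrees at most
$c$. To see this, start with $E=C_k$ and $b=q_k$, and apply Lemma
\ref{lemma:tensor} to the other factors in turn. Take $a=q_i$ in general
and $a=q_i+1$ in the separated case.
\end{enumerate}

As $P$ is Stein, $Z$ is the common zero set of finitely many functions
$f_1,\dots,f_r\in\Oh(P)$. Consider the Koszul complex
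$\mathcal K^j=\bigwedge^j\Oh^r$, with differential
$(f_1,\dots,f_r)\wedge\,\cdot\,$. Its cohomology sheaves $\mathcal H^j$ are
coherent and supported in $Z$. We compute the total cohomology of the
first quadrant double complex $T^\bullet(\mathcal K^\bullet)$ in two ways.
By (1) and (2) it is $\mathcal H^j(P)$ in degree $j$. By (3) it vanishes in
degrees at most $c$. Cartan's Theorem A now gives $\mathcal H^j=0$ for
$j\leq c$.

For $x\in Z$, the least $j$ with $\mathcal H^j_x\neq0$ is the depth of the
ideal $(f_1,\dots,f_r)\Oh_x$ \cite[Theorem 17.4]{Ei}. Since $\Oh_x$ is
regular, this depth is the codimension of $Z$ at $x$.
\end{proof}

\subsection{Remarks}\label{subsection:remarks}
Theorem \ref{theorem:main} holds, with the same proof, for domains in a
Stein manifold of dimension $n$.

Lemma \ref{lemma:product} can also be applied step by step, in the manner
of the induction in \cite{Ju}. No assumption on $\Omega$ is then needed.

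\begin{definition}[Pushing $q$-pairs]
Let $\Omega$ be open in a connected complex manifold $X$. Put
$\Omega^q_0=\Omega$. Let $\Omega^q_{\nu+1}$ be the union of the open sets
$P\subset X$ for which there is a $q$-pair $(P,D)$ with
$D\subset\Omega^q_\nu$. Put $\Omega^{[q]}=\bigcup_\nu\Omega^q_\nu$.
\end{definition}

If $X=\env$, then $\Omega^{[1]}=X$. In general, $\Omega^{[q]}$ contains every
point reached from $\Omega$ by repeatedly pushing $q$-dimensional
polydiscs. Indeed, let $\Delta$ be the unit disc, let $0<r<1$, and let
$B\subset\Delta^{n-q}$ be open and nonempty. The Hartogs figure
\[D=\bigl((\Delta^q\setminus r\overline{\Delta}^q)\times\Delta^{n-q}\bigr)
\cup(\Delta^q\times B)\]
forms a $q$-pair with $\Delta^n$. For the obvious cover, its complex is the
tensor product of the complex of $(\Delta^{n-q},B)$ with $q$ copies of
$\Oh(\Delta)\to\Oh(\Delta\setminus r\overline\Delta)$. The latter map is
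injective with closed range, so Lemma \ref{lemma:tensor} applies $q$ times
with $a=1$, starting from $b=0$.

\begin{theorem}\label{theorem:maps}
Let $f:X\to Y$ be a holomorphic map into a complex manifold of dimension
$N$. Suppose that one fibre of $f$ contains distinct points
$x_i\in\Omega^{[q_i]}$, $1\leq i\leq k$, where $\sum q_i\geq(k-1)N$. Then
some fibre of $f$ which meets $\Omega$ has at least $k$ points.
\end{theorem}

\begin{proof}
Let $Z$ be an irreducible component of $\{f(y_1)=\dots=f(y_k)\}\subset X^k$
through $(x_1,\dots,x_k)$. Its codimension is at most $(k-1)N$. Choose
$\nu_1,\dots,\nu_k$ with least sum such that $Z$ meets
$\prod\Omega^{q_i}_{\nu_i}$. If every $\nu_i$ is positive, there are
$q_i$-pairs $(P_i,D_i)$ with $D_i\subset\Omega^{q_i}_{\nu_i-1}$ such that $Z$
meets $\prod P_i$. By Lemma \ref{lemma:product}, $Z\cap\prod P_i$ contains a
point with $y_i\in D_i$ for some $i$. This contradicts minimality. So the
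open subset of $Z$ where some entry lies in $\Omega$ is nonempty. The
tuples with distinct entries are dense in $Z$, and the theorem follows.
\end{proof}

Here are two special cases, each of which contains Jupiter's theorem.
\begin{enumerate}
\item Let $\Omega$ be any domain in $\C^n$. If $\env$ is schlicht over
$\Omega$, then it is schlicht over $\pi(\Omega^{[n-1]})$. Take $f=\pi$, $k=2$,
$q_1=n-1$ and $q_2=1$.
\item Let $\Omega$ be any domain in a Stein surface, and let $f$ be a
holomorphic map of $\env$ into any complex surface. If
$f^{-1}(f(x))=\{x\}$ for every $x\in\Omega$, then $f$ is injective. Take
$k=2$ and $q_1=q_2=1$.
\end{enumerate}

\section{Counterexamples}\label{section:counterexamples}

We prove Theorem \ref{theorem:sharp}. Its conditions are necessary by
Theorem \ref{theorem:main}, so only the examples are needed. Their general
plan comes from \cite{Ju}: we take disjoint frames with overlapping
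envelopes and connect them by thin pseudoconvex tubes. Our frames will be
neighbourhoods of the intersections of certain cones with concentric
spheres. All their envelopes contain the origin. The work lies in limiting
the overlaps away from the origin and in controlling the cohomology.

We treat the two parts of the theorem together, with the following
notation.
\begin{enumerate}
\item[(a)] Put $p=q$, $d=n-p$ and $m_0=\lfloor n/d\rfloor$. A \emph{cone} is
a set $C=V+[0,\infty)v$, where $V\subset\C^n$ is a complex subspace of
dimension $p$ and $v\in V^\perp$ is a unit vector.
\item[(b)] Put $p=q+1$, $d=n-p$ and $m_0=\lfloor(n-1)/d\rfloor$. A
\emph{cone} is a complex subspace $C=V$ of dimension $p$, and we set $v=0$.
\end{enumerate}
In both cases $d\geq1$, and the inequality in Theorem \ref{theorem:sharp}
reads $m\geq m_0$. We write $S$ for the unit sphere of $\C^n$. The
\emph{circle through} $z\in S$ is $\{\lambda z:|\lambda|=1\}$.

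\subsection{Cones}\label{subsection:cones}

\begin{cla}\label{claim:forms}
There are complex linear forms $\ell_1,\ell_2,\dots$ on $\C^n$, and closed
neighbourhoods $F_i$ in $S$ of the sets
$\{z\in S:\ell_i(z)\in[0,\infty)\}$, such that no point lies in $n+1$ of the
$F_i$ and no circle is contained in $n$ of them.
\end{cla}

\begin{proof}
For linear coordinates $w=(w_1,\dots,w_n)$ and $1\leq s\leq n$, put
\[Q_s(w)=\{z\in S:w_1=\dots=w_{s-1}=0,\ \re w_s\geq0\}.\]
When $F_1,\dots,F_N$ have been chosen, let $\mu(z)$ be the number of them
which contain $z$. The sets $\{\mu\leq t\}$ are open. We arrange by
induction that, for some coordinates $w$ depending on $N$,
\begin{equation}\label{eq:mu}
\mu\leq n\ \text{ on }S,\qquad \mu\leq n-s\ \text{ on }Q_s(w)\quad
(1\leq s\leq n).
\end{equation}
This suffices, because every circle meets $Q_1(w)$. For $N=0$ any
coordinates will do.

Assume \eqref{eq:mu}. For small $\epsilon>0$ put $w_{n+1}=0$ and
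\[\zeta_s=\sin\epsilon+(-1)^s\sqrt{-1}\cos\epsilon,\qquad
w'_s=-\frac{\zeta_{s+1}}{\zeta_s}w_s+\epsilon^2w_{s+1},\qquad
\ell_{N+1}=\frac{w_1}{\zeta_1}.\]
As $\epsilon\to0$ we have $w'\to w$. So for small $\epsilon$ the $w'_s$ are
coordinates, and $\mu\leq n-s$ on $Q_s(w')$. The set
$L=\{z\in S:\ell_{N+1}(z)\in[0,\infty)\}$ lies in $Q_1(w)$, so
$\mu\leq n-1$ on $L$.

Consider a point of $L\cap Q_s(w')$. There $w_1=t_1\zeta_1$ with
$t_1\geq0$. The equations $w'_1=\dots=w'_{s-1}=0$ give successively
$w_j=t_j\zeta_j$ with $t_{j-1}=\epsilon^2t_j$, for $2\leq j\leq s$. Together
with $\re w'_s\geq0$ this yields
\[0\leq t_1\leq\dots\leq t_s\leq\frac{\epsilon^2}{\sin\epsilon}\re w_{s+1}.\]
For $s=n$ it forces $w=0$, so $L\cap Q_n(w')$ is empty. For $s<n$ it shows
that $L\cap Q_s(w')$ lies in any given neighbourhood of $Q_{s+1}(w)$ once
$\epsilon$ is small, and then $\mu\leq n-s-1$ on this set.

Thus $L$ is disjoint from the compact sets $\{\mu\geq n\}$ and
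$Q_s(w')\cap\{\mu\geq n-s\}$, $1\leq s\leq n$. Let $F_{N+1}$ be a closed
neighbourhood of $L$ which is disjoint from them. Then \eqref{eq:mu} holds
for $N+1$, with the coordinates $w'$.
\end{proof}

We now define two infinite families of cones $C_i=V_i+[0,\infty)v_i$, with
open neighbourhoods $N_i$ of $C_i\cap S$ in $S$.

\emph{The first family.} Divide the indices of Claim \ref{claim:forms}
into disjoint sets $J_1,J_2,\dots$ of $d$ elements each, and let $E_i$ be
the interior of $\bigcap_{j\in J_i}F_j$. In case (a), choose a subspace of
dimension $p+1$ on which $d-1$ of the forms $\ell_j$, $j\in J_i$, vanish. It
contains a cone $C_i$ on which the remaining form is real and nonnegative.
Put $N_i=E_i$. In case (b), choose $C_i$ in the common kernel of the $d$
forms, and let $N_i$ be the set of points whose circle lies in $E_i$. In
both cases Claim \ref{claim:forms} shows that
\begin{equation}\label{eq:overlap}
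\text{no point lies in more than $m_0$ of the sets $N_i$.}
\end{equation}
In particular each subspace occurs only finitely often among the $V_i$.
Passing to a subsequence, we make them distinct.

\emph{The second family.} Fix $e\in S$. Take any cones $C_i$ which contain
$e$ and have distinct $V_i$, and put $N_i=S$. Such cones exist, since
$1\leq p\leq n-1$ in case (a) and $2\leq p\leq n-1$ in case (b).

Each cone will need two rays along which tubes can be attached.

\begin{cla}\label{claim:rays}
In either family, after passing to a subsequence and shrinking the $N_i$,
there are distinct points $a_i,b_i\in C_i\cap S$ which do not lie in the
closure of $\bigcup_{l\neq i}N_l$. Both sequences converge to one point
$a_\infty$, which lies in no $C_i$.
\end{cla}

\begin{proof}
We may assume that $V_i\to V_\infty$, $v_i\to v_\infty$ and
$V_i\neq V_\infty$ for all $i$. Let $C_\infty$ be the limit cone. The real
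spans of the $C_i$, $i\leq\infty$, have equal dimension. They are distinct,
since $V_i$ is the largest complex subspace in the span of $C_i$. By
Baire's theorem, the points which lie in no other of these cones are dense
in each $C_i\cap S$. Choose such a point $a_\infty\in C_\infty\cap S$, and then
such points $a_i\neq b_i$ in $C_i\cap S$ tending to $a_\infty$.

Shrink each $N_l$ so that it lies within $1/l$ of $C_l$ and its closure
misses the compact set $\{a_\infty\}\cup\{a_i,b_i:i\neq l\}$. The closure of
$\bigcup_{l\neq i}N_l$ is then contained in
$C_\infty\cup\bigcup_{l\neq i}\overline{N_l}$, which contains neither $a_i$
nor $b_i$.
\end{proof}

\subsection{Frames}\label{subsection:frames}

Fix a cone $C=V+[0,\infty)v$, a neighbourhood $N$ of $C\cap S$ in $S$, and an
interval $[c-\eta,c+\eta]\subset(1,2)$ with $\eta>0$. Write
$z=(u,w)\in V\oplus V^\perp=\C^p\times\C^d$. Let $\psi\geq0$ be a smooth
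convex function on $\C^d$ which vanishes near $[0,\infty)v$ and exceeds $1$
at distance $\delta$ or more from this set. Define
\begin{align*}
D&=\{\eta^{-2}(|z|^2-c)^2+\psi(w)<t\},\\
P&=\{\eta^{-2}\max(|z|^2-c,0)^2+\psi(w)<t\},
\end{align*}
where $t\in(0,1)$ is a regular value of the function defining $D$. We call
$D$ the \emph{frame} and $P$ its \emph{filling}. For small $\delta$ the
following properties are immediate.
\begin{enumerate}
\item[(F1)] $D$ has smooth boundary and contains $C\cap\{|z|^2=c\}$. Its
closure lies in the shell $c-\eta<|z|^2<c+\eta$.
\item[(F2)] $P$ is bounded and convex, and contains $D$ and
$C\cap\{|z|^2\leq c\}$.
\item[(F3)] If $z\in\overline P$ and $|z|\geq1$, then $z/|z|\in N$.
\item[(F4)] Near the point where a ray of $C$ from the origin leaves $P$,
both $D$ and $P$ coincide with the ball $|z|^2<c+\eta\sqrt t$.
\end{enumerate}

\begin{cla}\label{claim:frame}
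$(P,D)$ is a $q$-pair. In case (b) it is separated.
\end{cla}

\begin{proof}
Let $W=\{\psi<t\}$, a convex open set. Then
\[A=P\setminus D=\bigl\{(u,w)\in\C^p\times W:
|u|^2\leq c-|w|^2-\eta\sqrt{t-\psi(w)}\bigr\}\]
is closed in $P'=\C^p\times W$. By excision it suffices to treat $(P',D')$,
where $D'=P'\setminus A$. The set $D'$ is connected and contains
$O_0=\{|u|>2\}\times W$. In case (a) the set $W$ is unbounded, so $D'$ also
contains $\C^p\times B_*$ for some ball $B_*\subset W$.

A holomorphic function on $D'$ extends from $O_0$ to $P'$. For $p\geq2$
this is Hartogs' theorem. For $p=1$ we are in case (a), and the Laurent
coefficients of negative order vanish on $B_*$, hence on $W$. So
$\Oh(P')\to\Oh(D')$ is bijective, and we may now assume $p\geq2$.

Let $K\subset\C^p$ be a closed ball about the origin, or the empty set. It
is classical \cite{Ma} that $H^j(\C^p\setminus K)=0$ for $0<j<p-1$, and that
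$H^{p-1}(\C^p\setminus K)$ is Hausdorff and is identified, by integration
over large spheres, with the space of analytic functionals carried by $K$.
In particular, restriction to the complement of a larger ball is injective
on $H^{p-1}$. Call a set $O=(\C^p\setminus K)\times B$ \emph{basic} if
$B\subset W$ is nonempty, open and convex. By Hartogs' theorem and
\eqref{eq:tensor},
\begin{gather*}
H^0(O)=\Oh(\C^p\times B),\qquad H^j(O)=0\quad(0<j<p-1),\\
H^{p-1}(O)=H^{p-1}(\C^p\setminus K)\ten\Oh(B).
\end{gather*}
So $H^{p-1}(O)$ is Hausdorff. Since $\ten$ preserves injections,
\begin{equation}\label{eq:injective}
H^{p-1}(O)\to H^{p-1}(O')\ \text{ is injective for basic sets }
O'\subset O.
\end{equation}

Write $D'$ as a countable union of basic sets
$O_\alpha=(\C^p\setminus K_\alpha)\times B_\alpha$. Their nonempty finite
intersections are basic. Consider the spectral sequence of this cover,
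\[E_1^{r,s}=\prod H^s(O_{\alpha_0}\cap\dots\cap O_{\alpha_r})
\ \Longrightarrow\ H^{r+s}(D').\]
The row $s=0$ is the \v{C}ech complex of the Stein cover
$\{\C^p\times B_\alpha\}$ of $P'$, so it is exact in positive degrees. The
rows $0<s<p-1$ vanish. Hence $H^j(D')=0$ for $0<j<p-1$, and $H^{p-1}(D')$
injects into $\prod H^{p-1}(O_\alpha)$. A class which vanishes on $O_0$
vanishes on each $O_0\cap O_\alpha$, and so on each $O_\alpha$ by
\eqref{eq:injective}. Thus $H^{p-1}(D')$ injects continuously into
$H^{p-1}(O_0)$, and is Hausdorff. This settles case (b), where $q=p-1$.

In case (a), every class in $H^{p-1}(D')$ vanishes on the Stein set
$\C^p\times B_*$, hence on its intersection with $O_0$, and hence on $O_0$
by \eqref{eq:injective}. So $H^{p-1}(D')=0$, as required for $q=p$.
\end{proof}

\subsection{The domains}\label{subsection:domains}

We use the following standard tube construction; see Shcherbina
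\cite[Section 1]{Sh}, and compare \cite{FS,El,FK}. Let $G_0$ and $G_1$ be
smoothly bounded open sets with disjoint closures, joined by a smooth
embedded arc $\gamma$ which meets the closures only at its endpoints.
Suppose that near each endpoint the open set coincides with a ball, and the
arc with an outward normal. Then for every sufficiently small neighbourhood
$U$ of $\gamma$ there is a smoothly bounded open set
$G\supset G_0\cup\gamma\cup G_1$ which agrees with $G_0\cup G_1$ off a compact
subset of $U$ and is strictly pseudoconvex along $\partial G\cap U$. We call
$\Gamma=G\cap U$ a \emph{tube} along $\gamma$.

Take the first $M$ cones of either family, prepared as in Claim
\ref{claim:rays}. Form their frames $D_i$ and fillings $P_i$, using disjoint
intervals $[c_i-\eta_i,c_i+\eta_i]$ with $c_1<c_2<\cdots$. By (F1) the frames
have disjoint closures.

Choose $2<r_1<r_2<\dots<3$. For $1\leq i<M$ define an arc $\gamma_i$ as
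follows. It leaves $P_i$ along the ray through $b_i$, travels on the sphere
of radius $r_i$ to the ray through $a_{i+1}$, and follows that ray inward to
$P_{i+1}$. A countable compact set does not disconnect any ball in $S$. So
we can make the spherical parts avoid all the other rays through the points
$a_l$, $b_l$ and $a_\infty$, and make their diameters tend to zero. Round off
the corners. The arcs are disjoint, and can accumulate only on the ray
through $a_\infty$.

By (F3) and Claim \ref{claim:rays}, the arc $\gamma_i$ meets
$\overline{P_i}\cup\overline{P_{i+1}}$ only at its endpoints, one in each
set. It has positive distance from the union of the other fillings and the
other arcs. We can therefore choose disjoint small neighbourhoods $U_i$ of
the $\gamma_i$ such that $U_i\cap P_l\subset D_l$ for $l=i,i+1$, and
$U_i\cap P_l=\emptyset$ otherwise. By (F4) there are tubes
$\Gamma_i\subset U_i$ joining $D_i$ to $D_{i+1}$. Put
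\[\Omega=\bigcup_iD_i\cup\bigcup_i\Gamma_i.\]
This set is bounded, and has smooth boundary if $M$ is finite. Let $X$ be
the Riemann domain obtained from the disjoint union of the $P_i$ by gluing
each $\Gamma_i$ to $P_i$ and $P_{i+1}$ along its intersections with them. It
is connected, and contains $\Omega$ as an open subset.

\begin{cla}\label{claim:envelope}
$\Omega$ is a domain satisfying \eqref{eq:V}, and $X$ is its envelope. In
case (b), $H^q(\Omega)$ is Hausdorff.
\end{cla}

\begin{proof}
If $M$ is finite, $X$ is convex or strictly pseudoconvex near each of its
boundary points. A locally pseudoconvex Riemann domain over $\C^n$ is Stein,
and so is an increasing union of Stein Riemann domains over $\C^n$
\cite[Chapter 2]{JP}. Hence $X$ is Stein for every $M$.

The disjoint union of the $P_i$ is a Stein neighbourhood of the closed set
$X\setminus\Omega=\bigsqcup(P_i\setminus D_i)$. By Claim \ref{claim:frame} and
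excision, $(X,\Omega)$ is a $q$-pair, which is separated in case (b). In
particular $\Oh(X)=\Oh(\Omega)$. So $\Omega$ is connected, and the Stein
Riemann domain $X$ is its envelope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
We count the sheets of $X$. There is one over each tube. Over any other
point $z$ there is one for each $P_i$ which contains $z$. By (F2) all the
fillings contain the origin. So $X$ has $M$ sheets, and the fibre over the
origin has $M$ points.

For the second family, the point $\sqrt{c_1}\,e$ lies in $D_1$ and in every
$P_i$. There are thus $M$ sheets over $\Omega$, which gives the examples with
$m=M$. For the first family, (F3) and \eqref{eq:overlap} show that there are
at most $m_0$ sheets over $\Omega$, since $|z|>1$ on every frame.

Finally let $m_0\leq m<M$. Take the frames and arcs for $M$ cones of the
first family. Take also those for $m$ cones of the second, and translate
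them by a vector of length $10$. In each of the two configurations the ray
through $a_1$ is unused. Join the configurations by one more arc, which
follows these two rays and otherwise stays at distance at least $4$ from
both centres. Attach tubes along all the arcs as before. The proof of Claim
\ref{claim:envelope} applies unchanged. The resulting envelope has exactly
$m$ sheets over the domain and $M$ sheets in all.
\end{proof}

\end{document}
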